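\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{ex}{Example}
\newtheorem*{rmk}{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\hs}{h^{sc}}
\newcommand{\gs}{g^{sc}}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[A lens space with non-unimodal cubical $h$-vector]
{A lens space with non-unimodal cubical $h$-vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cubical generalized lower bound conjecture predicts that Adin's
cubical $h$-vector of a cubical polytope is unimodal.
We show that unimodality does not follow from the vertex links
together with mod $2$ homology. We cubulate the lens space
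$S^5/(\Z/3)$ by embedded cubes so that every vertex link is the
boundary of a simplicial polytope and the cubical $h$-vector is
$(32,82,224,220,224,82,32)$. We also bound the failure of unimodality,
for any cubulated mod $2$ homology sphere, by a sum of local terms
supported where a wall meets itself. Two cubes of the example can meet
in more than one face, and the conjecture for polytopes is not settled
here.
\end{abstract}

\maketitle

\section{Introduction}

The face numbers of a cubical complex of dimension $d-1$ are encoded by
the cubical $h$-vector $(h^c_0,\dots,h^c_d)$ of Adin \cite{A}.
For a sphere this vector is symmetric. Adin asked whether it is
unimodal for the boundary of a cubical $d$-polytope, that is, whether
\begin{equation}\label{glb}
g^c_i=h^c_i-h^c_{i-1}\ge 0\qquad\text{for }1\le i\le d/2 .
\end{equation}
Babson, Billera and Chan \cite{BBC} made these inequalities part of the
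cubical generalized lower bound conjecture. Adin, Kalmanovich and Nevo
\cite{AKN} showed that they would be best possible.

The case $i=2$ is a conjecture of Jockusch \cite{J}. Klee \cite{K}
proved it for $4$-dimensional spheres. Folkerts \cite{F} has recently
proved it for all cubical polytopes, and deduced \eqref{glb} for $d=7$.
The smallest case left by these results is $g^c_3$ for $d=6$.

The simplicial analogue of \eqref{glb} holds for every mod $2$ homology
sphere \cite{Ad,PP,KX}, and the vertex links of a cubical sphere are
simplicial spheres. It is therefore natural to try to derive
\eqref{glb} from the Lefschetz property of the links and the homology
of the ambient space. Our main result (Theorem \ref{main}) shows that
this information is not enough, already in the smallest open case.
We use the word \emph{cubulation} for a regular cell complex whose
cells are cubes and whose vertex links are simplicial complexes.

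\begin{thm}\label{intro}
For every $m\ge1$ there is a cubulation of a closed $5$-manifold with
$g^c_3=-4m$. The manifold has the homology of $S^5$ over every field of
characteristic different from $3$. For $m=1$ it is a lens space, and
every vertex link is the boundary of a simplicial polytope.
\end{thm}

The example is a quotient of a symmetric sphere. The number
$g^c_3+2^d$ is a sum of contributions from the vertices, so it divides
by the order of a group acting freely, while the constant $2^d$ does
not. For simplicial polytopes, Stanley \cite{St} and Adin \cite{A2}
showed that a free action forces the $g$-numbers to be large. We find
a cubical sphere that falls below the corresponding threshold.

We also locate the source of the failure. Theorem \ref{defect} bounds
$g^c_i$ from below, for any cubulated mod $2$ homology sphere, by a sum
of local terms. The term at a vertex vanishes when the edges there lie
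in distinct walls. The idea of comparing global homology with Koszul
homology of links comes from the work of Bagchi and Datta \cite{BD} and
Murai \cite{M} on simplicial manifolds.

These results fall short of deciding \eqref{glb} for polytopes, in two
ways. The example is not a sphere. It also lacks the intersection
property required in \cite{A,BBC}: two of its cubes may meet in several
faces. What it shows is that a proof of \eqref{glb} must use the
intersection property, or more of the topology than homology with
coefficients prime to $3$. Complexes without the intersection property
are considered, for instance, in \cite{At}. If the links are not
required to be simplicial, then \eqref{glb} fails trivially: glue two
cubes along their boundaries.

The paper is organized as follows. We recall the cubical $h$-vector in
\S\ref{numbers} and compute it for quotients in \S\ref{quotients}.
The main theorem is stated and proved in \S\ref{result}, and
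Theorem \ref{intro} is deduced in \S\ref{applications}.
The lower bound in terms of walls occupies \S\ref{walls}.

\section{Cubulations}

\subsection{Face numbers}\label{numbers}

Let $X$ be a finite regular CW complex in which the face poset of each
closed cell is that of a cube. Each cell $F$ containing a vertex $v$
determines a set of $\dim F$ edges at $v$.

\begin{defn}
We call $X$ a \emph{cubulation} if, for every vertex $v$, distinct
cells containing $v$ determine distinct sets of edges. These sets then
form a simplicial complex $L_v$, the \emph{link} of $v$.
\end{defn}

A cubulation of dimension $d-1$ is a \emph{mod $2$ homology sphere} if
it has the $\F_2$-homology of $S^{d-1}$ and every $L_v$ is a simplicial
$\F_2$-homology sphere of dimension $d-2$. The boundary of a cubical
$d$-polytope is an example.

Suppose that $X$ is pure of dimension $d-1$, with $f_j$ cells of
dimension $j$. Its short cubical $h$-polynomial is
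\begin{equation}\label{short}
\hs(X,t)=\sum_{j} f_j\,(2t)^j(1-t)^{d-1-j}=\sum_v h(L_v,t),
\end{equation}
where $h(L,t)$ is the usual $h$-polynomial of a simplicial complex.
The second equality holds because a $j$-cube has $2^j$ vertices.
The cubical $h$-vector is defined by
\[
h^c_0=2^{d-1},\qquad h^c_j+h^c_{j+1}=\hs_j\quad(0\le j\le d-1).
\]
Let $\gs_j$ be the coefficient of $t^j$ in $(1-t)\hs(X,t)$. Solving the
recursion gives
\begin{equation}\label{alt}
g^c_{k+1}=\sum_{j=0}^k(-1)^{k-j}\gs_j-(-1)^k2^d .
\end{equation}

\subsection{Quotients}\label{quotients}

Let a finite group $\Gamma$ act on a cubulation $Y$. We say that the
action is \emph{separated} if $F\cap\gamma F=\emptyset$ for every
closed cell $F$ and every $\gamma\ne1$.

\begin{prop}\label{cover}
If the action is separated, then $Y/\Gamma$ is a cubulation with the
same vertex links as $Y$. If moreover $Y$ is pure of dimension $d-1$,
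then
\[
g^c_{k+1}(Y/\Gamma)+(-1)^k2^d
=\frac{g^c_{k+1}(Y)+(-1)^k2^d}{|\Gamma|}.
\]
\end{prop}

\begin{proof}
The quotient map is injective on each closed cell, so $Y/\Gamma$ is a
regular complex of cubes. No cell contains two vertices of one orbit.
Hence the cells containing $v$ correspond bijectively to the cells
containing its image, and the two links agree. By \eqref{short} we have
$\hs(Y/\Gamma,t)=\hs(Y,t)/|\Gamma|$. Now apply \eqref{alt}.
\end{proof}

For even $k$, the quotient therefore violates \eqref{glb} at $i=k+1$
exactly when $g^c_{k+1}(Y)<(|\Gamma|-1)2^d$.

\section{The main result}\label{result}

Let $D$ be the subcomplex of $[0,1]^3$ formed by the three squares that
contain the origin. Projection along $(1,1,1)$ identifies $D$ with a
regular hexagon divided into three rhombi. The cyclic permutation of
the coordinates becomes the rotation through $2\pi/3$.

Put $B=D\times D\times D$, a cubulated $6$-ball, and let $Y$ be its
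boundary. Let $\Gamma=\Z/3$ act by rotating the three factors
simultaneously, and put $X=Y/\Gamma$.

\begin{thm}\label{main}
The complex $X$ is a cubulation of the lens space $S^5/(\Z/3)$, and
every vertex link is a join of boundaries of simplices. Moreover
\begin{align*}
(f_0,\dots,f_5)&=(114,\,438,\,702,\,594,\,270,\,54),\\
(h^c_0,\dots,h^c_6)&=(32,\,82,\,224,\,220,\,224,\,82,\,32).
\end{align*}
In particular $g^c_3(X)=-4$.
\end{thm}

\begin{proof}
A cell of $Y$ is a product $F_1\times F_2\times F_3$ in which some
$F_i$ is a vertex or an edge of the hexagon $\partial D$. A nontrivial
element of $\Gamma$ moves this hexagon by two steps, so it takes $F_i$
to a cell disjoint from $F_i$. Thus the action on $Y$ is separated, and
Proposition \ref{cover} applies.

As a space, $B$ is a convex body in $\C^3$ with the origin in its
interior, and $\Gamma$ acts by cube roots of unity. Radial projection
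identifies $X$ with the lens space.

Next we describe the links. The disk $D$ has three kinds of vertices:
\begin{enumerate}
\item[(a)] the origin, whose link is the boundary $\partial\Delta^2$ of
a triangle;
\item[(b)] three vertices with one nonzero coordinate, whose link is a
path with two edges, that is, a cone over $S^0$;
\item[(c)] three vertices with two nonzero coordinates, whose link is
an edge.
\end{enumerate}
Consider a vertex of $B$ with $p$, $q$ and $r$ factors of these three
kinds. Its link in $B$ is the join
\[
(\partial\Delta^2)^{*p}*(S^0)^{*q}*\Delta^{q+2r-1}.
\]
The vertex lies in $Y$ if and only if $q+r>0$. Its link in $Y$ is then
obtained by replacing the last simplex by its boundary. This is a join
of boundaries of simplices, and its $h$-polynomial is
\[
(1+t+t^2)^p\,(1+t)^q\,\frac{1-t^{q+2r}}{1-t}.
\]

We multiply by $1-t$ and sum over all vertices of $B$; the interior
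vertex contributes zero. The sum factors, because
\begin{align*}
(1+t+t^2)+3(1+t)+3&=7+4t+t^2,\\
(1+t+t^2)+3(1+t)t+3t^2&=1+4t+7t^2 .
\end{align*}
We obtain
\begin{align*}
(1-t)\hs(Y,t)&=(7+4t+t^2)^3-(1+4t+7t^2)^3\\
&=342+576t+414t^2-414t^4-576t^5-342t^6 .
\end{align*}
Dividing by $3(1-t)$ gives
\[
(\hs_0,\dots,\hs_5)(X)=(114,\,306,\,444,\,444,\,306,\,114).
\]
The stated $h^c$-vector follows from the recursion, starting at
$h^c_0=32$.

Finally, the cells of $D$ are counted by $7+9x+3x^2$, and its interior
cells by $1+3x+3x^2$. Hence
\[
\sum_j f_j(X)x^j=\tfrac13\bigl((7+9x+3x^2)^3-(1+3x+3x^2)^3\bigr),
\]
which gives the stated face numbers.
\end{proof}

\begin{ex}
For the covering sphere, \eqref{alt} gives
\[
g^c_3(Y)=414-576+342-64=116 .
\]
So $Y$ satisfies the inequality $g^c_3\ge0$, but it lies below the
threshold $2\cdot64=128$ of \S\ref{quotients}.
\end{ex}

\begin{rmk}
The six edges of $\partial D\times\{0\}\times\{0\}$ become two distinct
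edges of $X$ with the same endpoints. So the intersection property
fails.
\end{rmk}

\subsection{Connected sums}\label{applications}

We now prove Theorem \ref{intro}. A join of boundaries of simplices is
the boundary of a simplicial polytope, namely a free sum of simplices.
The lens space has the homology of $S^5$ over every field in which $3$
is invertible. So the case $m=1$ is Theorem \ref{main}.

Given two cubulated closed $5$-manifolds $X_1$ and $X_2$, remove an
open $5$-cube from each and identify the boundaries of these cubes.
The result is a cubulation $X_1\#X_2$. At each of the $32$ identified
vertices, the link is the connected sum of the two old links along a
facet. Therefore
\[
\hs(X_1\#X_2,t)=\hs(X_1,t)+\hs(X_2,t)-32(1+t^5).
\]
By \eqref{alt}, $g^c_3(X_1\#X_2)=g^c_3(X_1)+g^c_3(X_2)$. A connected
sum of homology spheres over a field is again a homology sphere over
that field. The sum of $m$ copies of $X$ thus has the required
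properties. \qed

\section{Walls and mod $2$ cochains}\label{walls}

A \emph{wall} of a cubulation is a class of edges under the equivalence
relation generated by being opposite sides of a square. We write $H(e)$
for the wall of $e$. Two edges at a vertex lie in the same wall when
that wall crosses or osculates itself there, in the language of
\cite{HW}. In the lens space $X$ this happens at every vertex, since
$\Gamma$ permutes the three edge directions of each factor $D$.

\subsection{Koszul ranks}\label{koszul}

Let $\kk$ be a field of characteristic $2$ containing sufficiently many
independent transcendentals. Put
\[
\Lambda=\kk[\iota_1,\dots,\iota_d]/(\iota_1^2,\dots,\iota_d^2).
\]
Let $L$ be a simplicial complex, and let
$\theta=(\theta_1,\dots,\theta_d)$ be linear forms in its
Stanley--Reisner ring $\kk[L]$. Multiplication by
$\sum_j\theta_j\iota_j$ is the Koszul differential on
$\kk[L]\otimes\Lambda$. Denote its rank on $\kk[L]_k\otimes\Lambda$ by
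$r_k(L,\theta)$.

We call $\theta$ \emph{generic} if all its coefficients are
algebraically independent over $\F_2$. Generic forms maximize the rank,
and we write $r_k(L)$ for this maximum. We need the following Lefschetz
theorem.

\begin{thm}[\cite{PP,KX}; see also \cite{Ad}]\label{lefschetz}
Let $L$ be a simplicial $\F_2$-homology sphere of dimension $d-2$, and
let $\theta$ be generic. Then $\theta_1,\dots,\theta_{d-1}$ is a
regular sequence in $\kk[L]$. In the quotient $A$ by this sequence,
$\theta_d\colon A_j\to A_{j+1}$ is injective for $j\le(d-2)/2$.
\end{thm}

In this situation $\dim A_j=h_j(L)$. The Koszul complex is
quasi-isomorphic to $A\otimes\kk[\iota_d]/(\iota_d^2)$ with
differential $\theta_d\iota_d$. So for $j\le(d-2)/2$ its cohomology in
polynomial degree $j$ has dimension $h_j(L)-h_{j-1}(L)$. It follows
that, for $k\le (d-2)/2$,
\begin{equation}\label{rank}
r_k(L)=\sum_{j=0}^k(-1)^{k-j}
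\bigl(2^d\dim\kk[L]_j-h_j(L)+h_{j-1}(L)\bigr).
\end{equation}

Now let $X$ be any cubulation of dimension $d-1$. Choose independent
transcendentals $a_{j,H}$, one for each $1\le j\le d$ and each wall
$H$. At a vertex $v$, let $x_e$ be the variable of $\kk[L_v]$ attached
to the edge $e$, and set
\[
\theta^v_j=\sum_{e\ni v}a_{j,H(e)}\,x_e,\qquad
\varepsilon_k(v)=r_k(L_v)-r_k(L_v,\theta^v)\ge0 .
\]
If the edges at $v$ lie in distinct walls, then $\theta^v$ is generic
and $\varepsilon_k(v)=0$.

\begin{thm}\label{defect}
Let $X$ be a cubulation of dimension $d-1\ge2$ which is a mod $2$
homology sphere. For $0\le k\le(d-2)/2$ we have
\[
g^c_{k+1}(X)\ \ge\ -\sum_v\varepsilon_k(v).
\]
\end{thm}

By Theorem \ref{intro}, the right side cannot be replaced by $0$, or by
any other constant.

\begin{cor}\label{symmetric}
Let $Y$ be as in Theorem \ref{defect}, with a separated action of a
group $\Gamma$ of odd order. Suppose that at each vertex the walls of
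the edges lie in distinct $\Gamma$-orbits. Then
$g^c_{k+1}(Y)\ge(|\Gamma|-1)2^d$ for all even $k\le(d-2)/2$.
\end{cor}

\begin{proof}
Since $|\Gamma|$ is odd, $Y/\Gamma$ is a mod $2$ homology sphere. Its
walls are the orbits of walls of $Y$, so all its terms
$\varepsilon_k(v)$ vanish. Apply Theorem \ref{defect} and
Proposition \ref{cover}.
\end{proof}

The sphere $Y$ of \S\ref{result} shows that the hypothesis on walls is
needed.

\subsection{A differential on the links}\label{differential}

Put $M=\bigoplus_v\kk[L_v]$, graded by polynomial degree. It has a
basis of symbols $(F,v,\alpha)$. Here $F$ is a cell, $v$ is a vertex of
$F$, and $\alpha$ assigns a positive exponent to each edge direction of
$F$.

Let $e$ be an edge at $v$ which belongs to $F$, or which spans a cell
together with $F$. Write $F+e$ for the resulting cell, $v+e$ for the
other end of $e$, and $\alpha+e$ for $\alpha$ with the exponent in the
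direction of $e$ raised by one. Summing over all such $e$, define
\[
\delta(F,v,\alpha)=\sum_e\bigl((F+e,\,v,\,\alpha+e)
+(F+e,\,v+e,\,\alpha+e)\bigr).
\]

\begin{prop}\label{cochains}
We have $\delta^2=0$, and $H^j(M,\delta)\cong H^j(X;\kk)$.
\end{prop}

\begin{proof}
For a cell $G$ of dimension $n$, let $M_G$ be the quotient of $M$
obtained by killing the symbols whose cell is not a face of $G$. It is
the free $\kk[x_1,\dots,x_n]$-module on the vertices of $G$. The map
$\delta$ descends to $\sum_ix_i(1+\sigma_i)$, where $\sigma_i$ is the
reflection of $G$ in direction $i$. This operator has square zero in
characteristic $2$. Since $M$ embeds in $\bigoplus_GM_G$, we get
$\delta^2=0$.

Put $z_F=\sum_{v\in F}(F,v,\mathbf 1)$, where $\mathbf 1$ has all
exponents equal to one. The terms of $\delta z_F$ with $e\subset F$
cancel in pairs. The remaining terms give $\sum_Gz_G$, summed over the
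cells $G$ that have $F$ as a facet. So the $z_F$ span a copy of the
cellular cochain complex of $X$.

Filter both complexes by $\dim F$. The graded piece of $M$ belonging to
$F$ is the tensor product of $\dim F$ copies of
$x\,\kk[x]\otimes\kk[\Z/2]$, each with differential $x(1+\sigma)$.
Each factor has one-dimensional cohomology, spanned by $x(1+\sigma)$.
So the cohomology of this piece is spanned by $z_F$, and the inclusion
of the cellular cochains is a quasi-isomorphism.
\end{proof}

\subsection{Proof of Theorem \ref{defect}}

Let $\delta_k$ be the restriction of $\delta$ to $M_k$. As
$k\le d-2$, Proposition \ref{cochains} gives
\begin{equation}\label{global}
\rk\delta_k=\sum_{j=0}^k(-1)^{k-j}\dim M_j-(-1)^k .
\end{equation}

Adjoin an indeterminate $\lambda$ to $\kk$. For each wall $H$ put
\[
u_H=1+\lambda\sum_ja_{j,H}\,\iota_j\in\Lambda .
\]
These elements commute and satisfy $u_H^2=1$. Opposite sides of a
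square lie in the same wall, so $e\mapsto u_{H(e)}$ is a $1$-cocycle
with values in an elementary abelian $2$-group. Since
$H^1(X;\F_2)=0$, there are elements $U(v)$ of this group with
\[
U(v+e)=U(v)\,u_{H(e)}
\]
for every edge $e$ at $v$.

Let $\Phi$ be the automorphism of $M\otimes\Lambda$ that multiplies
$(F,v,\alpha)$ by
\[
U(v)\prod_e u_{H(e)}^{\alpha_e},
\]
the product being over the edges of $F$ at $v$. Parallel edges of $F$
lie in the same wall, so this product over edges does not depend on
$v$. Conjugation by $\Phi$ therefore multiplies the term
$(F+e,v,\alpha+e)$ of $\delta(F,v,\alpha)$ by $u_{H(e)}$. It multiplies
the term $(F+e,v+e,\alpha+e)$ by $u_{H(e)}^2=1$. Hence
\[
\Phi\,(\delta\otimes1)\,\Phi^{-1}=\delta\otimes1+\lambda\kappa,
\]
where $\kappa$ is the direct sum of the Koszul differentials of the
sequences $\theta^v$.

A nonzero minor of $\kappa$ is the leading coefficient, in $\lambda$,
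of the corresponding minor of $\delta\otimes1+\lambda\kappa$. Since
$\dim\Lambda=2^d$, we conclude that
\[
2^d\rk\delta_k\ \ge\ \sum_vr_k(L_v,\theta^v)
=\sum_vr_k(L_v)-\sum_v\varepsilon_k(v).
\]
Substitute \eqref{global} on the left and \eqref{rank} on the right.
The terms involving $\dim M_j$ cancel, and by \eqref{short} what
remains is
\[
\sum_{j=0}^k(-1)^{k-j}\gs_j-(-1)^k2^d\ \ge\ -\sum_v\varepsilon_k(v).
\]
By \eqref{alt} the left side is $g^c_{k+1}(X)$. \qed

\end{document}
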